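\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathsf e}

\begin{document}
\title{Finite-time blow-up for the compressible Navier--Stokes equations with hyperbolic heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small smooth solutions of the compressible Navier--Stokes equations with Newtonian viscosity and Cattaneo's law are global. We prove that large ones need not be. In dimensions one, two and three, for all values of the physical constants and every relaxation time $\tau>0$, a uniform gas at rest containing a sufficiently hot and narrow smooth spot develops infinite density in finite time. The blow-up rate is $(T^*-t)^{-1}$, and the singularity is stable under radial perturbations. In dimensions one and three the data can be chosen so that Fourier's law gives a global classical solution. Hence Cattaneo's law destroys global regularity, however small $\tau$ is. In these solutions the temperature changes sign before the singularity forms. In dimension three we also construct solutions which blow up while the temperature stays uniformly positive, for a set of adiabatic exponents that includes $5/3$ and $7/5$.
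\end{abstract}
\textbf{2020 MR Subject Classification:} 35Q30, 35B44, 76N10.

\section{Introduction}
\subsection{The model}
A viscous ideal gas in $\R^d$, $d\in\{1,2,3\}$, with density $\rho$, velocity $u$, temperature $\theta$ and heat flux $q$ obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho\dot u+R\nabla(\rho\theta)=\mathbb Lu:=\nu\Delta u+(\nu+\eta)\nabla\dv u,\\
&\tfrac{R}{\gamma-1}\rho\dot\theta+R\rho\theta\dv u+\dv q=Q(\nabla u):=2\nu|\mathbb Du|^2+\eta(\dv u)^2 .
\end{aligned}\right.
\end{equation}
Here $\dot f=\partial_tf+u\cdot\nabla f$, and $\mathbb Du$ is the symmetric part of $\nabla u$. The constants satisfy $R>0$, $\gamma>1$, $\nu>0$ and $\eta+\frac23\nu\ge0$. We close the system with Cattaneo's law \cite{Cat},
\begin{equation}\label{CL}
\tau\partial_tq+q+\kappa\nabla\theta=0,\qquad \tau,\kappa>0,
\end{equation}
and call \eqref{NS}--\eqref{CL} the NSC system. Setting $\tau=0$ gives the Navier--Stokes--Fourier (NSF) system.

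We prescribe data $(\rho_0,u_0,\theta_0,q_0)$ and the far field $(\rho_*,0,\theta_*,0)$, where $\rho_*,\theta_*>0$. The data are called \emph{smooth} if they differ from the far field by an element of $H^\infty=\bigcap_nH^n$ and $\inf\rho_0>0$. They then determine a maximal smooth solution on an interval $[0,T^*)$; see Lemma \ref{loc}. \emph{Radial} means $O(d)$-symmetric. For $d=1$ this says that $\rho,\theta$ are even and $u,q$ are odd.

\subsection{Related literature}
For the NSF system, large solutions are global in one dimension, by Kazhikhov and Shelukhin \cite{KS} and Kazhikhov \cite{Kaz}. In three dimensions, Huang and Li \cite{HL} obtained global classical solutions of small energy and large amplitude. Without smallness, three-dimensional solutions can implode. This was discovered for barotropic flow by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and extended in \cite{BCG,CGSS,SWWZ}. Gu and Huang \cite{GH} have recently constructed radial implosions for the NSF system.

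For the NSC system, Hu and Racke \cite{HR16} proved global existence for small data under a restriction on $\tau$. Li, Tang and Zhang \cite{LTZ} treated all $\tau>0$ and found the optimal decay rates. Small solutions for Christov's modification of \eqref{CL} are studied in \cite{CKX,HR25}. Blow-up is known for models in which the viscous stress is also relaxed \cite{HRW,HR23,Zh}. Those models are first-order hyperbolic systems, so virial or characteristic arguments apply. We know of no earlier singularity for \eqref{NS}--\eqref{CL}, where the velocity equation is parabolic and the flux equation is linear.

\subsection{Main motivation}
The question behind \cite{LTZ} is whether the two laws lead to essentially different flows. Near equilibrium, the difference found there concerns the decay of the highest derivative of $q$. We show that for large data the two laws differ on global regularity itself.

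Call $H\in C_c^\infty(\R^d)$ a \emph{hot spot} if it is radial, nonincreasing in $|x|$, and equal to $1$ near the origin. Consider the data
\begin{equation}\label{data}
\rho_0=\rho_*,\qquad u_0=0,\qquad \theta_0=\theta_*+AH(x/\ell),\qquad q_0=-\kappa\nabla\theta_0 .
\end{equation}
The initial flux is exactly the one prescribed by Fourier's law.

\begin{thm}\label{T1}
Let $d\in\{1,2,3\}$ and let $H$ be a hot spot. There is a constant $C_0$, depending only on $H,d,R,\gamma,\nu,\eta,\kappa,\rho_*$, with the following property. If
\begin{equation}\label{range}
\tau>0,\qquad A\ge\max\{\theta_*,C_0/\tau\},\qquad 0<\ell\le (C_0\sqrt A)^{-1},
\end{equation}
then the NSC solution with data \eqref{data} has $T^*\le C_0\ell/\sqrt A$. The functions $1/\rho,u,\theta,q$ are bounded on $\R^d\times[0,T^*)$, and for some $C>0$,
\begin{equation}\label{rate}
\frac{1}{C(T^*-t)}\le\|\rho(t)\|_{L^\infty}\le\frac{C}{T^*-t},\qquad 0\le t<T^* .
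\end{equation}
The same holds for all smooth radial data in an $H^5$-neighborhood of \eqref{data}.
\end{thm}

\begin{cor}\label{C1}
Let $d\in\{1,3\}$ and assume \eqref{range}. If $d=3$, let $\ell$ also be sufficiently small in terms of $A$. Then the data \eqref{data} give a global classical solution of the NSF system, and a solution of the NSC system whose density blows up in finite time.
\end{cor}

In Theorem \ref{T1} the temperature becomes negative before time $T^*$. It is known that the linear Cattaneo equation can produce negative temperatures \cite{BL}, although its solutions stay smooth. One may therefore ask whether NSC solutions are regular as long as $\theta>0$. Our second theorem shows that this also fails in three dimensions.

Put $k=\gamma-1$. An \emph{admissible profile} consists of a number $r\in(\frac{2\gamma}{\gamma+1},2)$, a smooth radial vector field $U$ and a smooth radial function $\Sigma$ on $\R^3$ such that
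\begin{gather}
(r-1)U+(y+U)\cdot\nabla U+\tfrac2k\Sigma\nabla\Sigma=0,\qquad
(r-1)\Sigma+(y+U)\cdot\nabla\Sigma+\tfrac k2\Sigma\dv U=0,\label{P1}\\
\Sigma\ge c\jy^{1-r},\qquad |\nabla^j(U,\Sigma)|\le C_j\jy^{1-r-j}\quad(j\ge0),\label{P2}\\
\Gamma:=\max\{0,\ |\nabla\Sigma|-\lambda_{\min}(\nabla U)\}\le1-c_1\quad\text{for some }c_1>0.\label{P3}
\end{gather}
Such profiles exist for almost every $\gamma\in(1,1+2/\sqrt3)$ \cite{MRRS}, for $\gamma=7/5$ \cite{BCG}, and for $\gamma=5/3$ \cite[Theorem 1.1]{SWWZ}. For the first two families, these properties are collected in \cite[Section 1.3]{CGSS}, and the angular part of \eqref{P3} is proved in that paper. In its notation, $\Sigma=\frac k2\bar S$.

\begin{thm}\label{T2}
Let $d=3$ and $\tau>0$, and suppose that $\gamma$ has an admissible profile. There is a $C_c^\infty$ perturbation of $(\rho_*,0,\theta_*,0)$ whose NSC solution satisfies
\[
T^*<\infty,\qquad \inf_{\R^3\times[0,T^*)}\rho>0,\qquad \inf_{\R^3\times[0,T^*)}\theta>0 .
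\]
Set $\lambda=(r(T^*-t))^{1/r}$. As $t\uparrow T^*$, locally uniformly in $y$,
\begin{equation}\label{asy}
\big(\lambda^{2(r-1)/k}\rho,\ \lambda^{r-1}u,\ \lambda^{2(r-1)}\theta\big)(\lambda y,t)\longrightarrow
\Big(\big(\tfrac{\Sigma^2}{\gamma R}\big)^{1/k},\ U,\ \tfrac{\Sigma^2}{\gamma R}\Big)(y).
\end{equation}
\end{thm}

\begin{rem}
Let $d=3$ and fix $A$. As $\ell\to0$, the perturbation in \eqref{data} tends to zero in $L^1\cap H^s$ for every $s<1/2$, and $T^*\to0$. So the $H^3$-smallness assumed in \cite{LTZ} cannot be replaced by smallness in these spaces. In particular, the small-energy theorem of \cite{HL} has no analogue for Cattaneo's law.
\end{rem}

\begin{rem}
The proof of Theorem \ref{T1} uses radial symmetry, and it uses the fact that the time derivative in \eqref{CL} is taken at a fixed position. We make no claim for Christov's law. We also leave open whether blow-up with positive temperature can occur when $d\le2$.
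\end{rem}

\subsection{Primary challenge and ideas of the proof}
Virial arguments are not available for Theorem \ref{T1}: viscosity propagates at infinite speed, and the energy gives no control once $\theta$ changes sign. We therefore follow the solution all the way to the singularity.

On the scale of a narrow hot spot, the heat flux is almost frozen in space and the effective viscous flux of Hoff \cite{Ho} almost vanishes. The particles then obey an ordinary differential equation, which for $d=1$ is $\ddot X=H'(X)$. They fall towards the hot spot and form a caustic. In Lagrangian variables this limiting motion is smooth through the caustic, as in Alinhac's geometric blow-up \cite{Al}.

The difficulty is that the specific volume $v$ multiplies two of the time derivatives, so the natural energy degenerates as $v\to0$. Our key observation is that the gas is necessarily \emph{moving} at the caustic. It therefore sweeps across the frozen heat flux, and a monotone weight of Friedrichs type \cite{Fr} recovers the lost control. Commuting with $t\partial_t$ and $\nabla$ handles the initial layer as well. The resulting estimates do not depend on $\inf v$, and they force $v$ to reach zero.

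Theorem \ref{T2} follows the strategy of \cite{MRRS,BCG,CGSS,GH}: a weighted high-order estimate, linear decay modulo finitely many modes, and a topological argument. For related weights see \cite{CCSV}. Unlike in \cite{GH}, the temperature has no diffusion, and the flux is an additional undamped unknown at the scale of the singularity. We use the normalization of \cite{LTZ}, with the constant state replaced by the imploding one. The coupling to $q$ then becomes symmetric and asymptotically small.

Section \ref{S2} collects preliminary facts. Sections \ref{S3} and \ref{S4} contain the estimates for the two constructions. They are independent and have separate notation. The main results are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Notation}
We write $k=\gamma-1$, $\mu=2\nu+\eta>0$ and $\jy=(1+|y|^2)^{1/2}$. The symbol $\nabla^jf$ denotes the full tensor of derivatives of order $j$. Repeated indices are summed.

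For functions of $(\xi,t)$, let $Z_0=t\partial_t$ and $Z_i=\partial_{\xi_i}$. For $\alpha=(\alpha_0,\dots,\alpha_d)$ put
\[
Z^\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}\cdots Z_d^{\alpha_d},\qquad
\hat Z^\alpha=(Z_0+1)^{\alpha_0}Z_1^{\alpha_1}\cdots Z_d^{\alpha_d},
\]
\[
|f|_n^2=\sum_{|\alpha|\le n}|Z^\alpha f|^2,\qquad \|f\|_n^2=\int_{\R^d}|f|_n^2\dd\xi .
\]
At $t=0$ this is the $H^n$ norm. We have
\begin{equation}\label{Leib}
\hat Z^\alpha\partial_t=\partial_tZ^\alpha,\qquad
\hat Z^\alpha(fh)=\sum_{\alpha'\le\alpha}\tbinom{\alpha}{\alpha'}Z^{\alpha'}f\,\hat Z^{\alpha-\alpha'}h .
\end{equation}

\subsection{Auxiliary lemmas}
For given $u$, the equations for $(\rho,\theta,q)$ are symmetric hyperbolic once \eqref{CL} is divided by $\kappa$. The equation for $u$ is strongly parabolic. Both facts require only $\rho>0$. The theory of composite systems \cite{VH,Kaw} therefore gives the following.

\begin{lem}\label{loc}
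Smooth data determine a unique maximal NSC solution with $\inf_x\rho(t)>0$ and
\[
(\rho-\rho_*,u,\theta-\theta_*,q)\in C^\infty([0,T^*);H^\infty).
\]
It depends continuously on the data, and it is radial if the data are. If $T^*<\infty$, then
$\|(\rho-\rho_*,u,\theta-\theta_*,q)\|_{H^3}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{lem}

For $d\le3$ we have $\|fh\|_{L^2}\le C\|f\|_{H^i}\|h\|_{H^j}$ whenever $i,j\ge0$ and $i+j\ge2$. This implies the next lemma, together with the usual bounds for compositions with smooth functions.

\begin{lem}\label{prod}
We have $\|fh\|_n\le C\|f\|_3\|h\|_n$ for $n\le3$, and $\|fh\|_4\le C(\|f\|_3\|h\|_4+\|f\|_4\|h\|_3)$. Moreover,
\begin{align}
\|Z^\alpha f\,Z^{\alpha'}h\|_0&\le C\|f\|_4\|h\|_{n-1}&&\text{if }|\alpha|\ge1,\ |\alpha|+|\alpha'|\le n\le4,\label{pr1}\\
\|Z^\alpha f\,Z^{\alpha'}h\|_0&\le C\|f\|_4\|h\|_3&&\text{if }2\le|\alpha|\le4,\ |\alpha|+|\alpha'|\le5.\label{pr2}
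\end{align}
\end{lem}

For radial $f$, let $\Av f(\xi)=d\int_0^1f(s\xi)s^{d-1}\dd s$ be its mean over the ball of radius $|\xi|$. The operator $\Av$ commutes with $Z_0$.

\begin{lem}\label{av}
For radial $f\in H^\infty$ we have $\dv(\xi\Av f)=df$ and $|\xi\Av f|\le C|\xi|^{1-d/2}\|f\|_{L^2}$. Also,
\[
\|\Av f\|_{H^n}+\|\nabla(\xi\Av f)\|_{H^n}+\||\xi|\nabla^{n+1}\Av f\|_{L^2}\le C\|f\|_{H^n}.
\]
\end{lem}
\begin{proof}
The pointwise bound follows from Cauchy--Schwarz, and the bound on $\Av f$ from Minkowski's inequality. Since $\xi\cdot\nabla\Av f=d(f-\Av f)$, the curl-free field $\xi\Av f$ has divergence $df$ and gradient in $L^2$. Hence $\nabla(\xi\Av f)=d\,\nabla^2\Delta^{-1}f$, which bounds the second term. Leibniz's rule then bounds the third.
\end{proof}

\section{Collapse of a hot spot}\label{S3}
\subsection{Reformulated problem}
Let $t_0=\ell\sqrt{\mu/(k\kappa A)}$. We measure $x,t,\rho,u,\theta,q$ in the respective units
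\[
\ell,\qquad t_0,\qquad \rho_*,\qquad \ell/t_0,\qquad \mu/(R\rho_*t_0),\qquad \kappa A/\ell .
\]
Radial velocities are curl-free. In the new variables put $F=\dv u-\rho\theta$ and $\mathcal N=(\dv u)^2-|\nabla u|^2$, and let $k_1=2\nu k/\mu$. The NSC system becomes
\begin{equation}\label{sc}
\dot\rho=-\rho\dv u,\quad \delta\rho\dot u=\nabla F,\quad
\rho\dot\theta+\dv q=kF\dv u-k_1\mathcal N,\quad
q_t+\varsigma q+\varepsilon^2\nabla\theta=0 .
\end{equation}
With $k_2=R\mu/(k\kappa)$, the parameters and the far-field temperature are
\begin{equation}\label{par}
\varepsilon^2=\frac{\mu}{R\rho_*\tau A},\qquad
\delta=\rho_*\ell\sqrt{\frac{k\kappa A}{\mu^3}},\qquad
\varsigma=k_2\varepsilon^2\delta,\qquad
\theta_\infty=\frac{k_2\delta\theta_*}{A}\le k_2\delta .
\end{equation}
The data \eqref{data} become $(1,0,\theta_\infty+k_2\delta H,-\nabla H)$. Under \eqref{range}, both $\varepsilon$ and $\delta$ tend to zero as $C_0\to\infty$. The material derivative of $\dv u$ is $\dv\dot u-|\nabla u|^2$, so \eqref{sc} gives
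\begin{equation}\label{Feq}
\dot F=\dv(\dot u+q)+(1+k_1)\mathcal N-\gamma F\dv u .
\end{equation}

Define $X(\xi,t)=\beta(\xi,t)\xi$ by requiring that the mass in $\{|x|<|X|\}$ equal the volume of the ball of radius $|\xi|$. Then $X_t=u(X,t)$ and $\det\nabla X=v:=1/\rho(X,t)$. From now on the fluid variables are evaluated at $(X,t)$, and derivatives refer to $(\xi,t)$ unless marked otherwise. Set $g=v_t$ and $B=\beta^{d-1}$. Then
\begin{equation}\label{geo}
\begin{gathered}
\beta^d=\Av v,\qquad V:=Bu=\frac{\xi\Av g}{d},\qquad \dv V=g,\qquad a:=\frac{\beta_t}{\beta}=\frac{\Av g}{d\,\Av v},\\
\mathsf N:=v\mathcal N=(d-1)a(2g-dav)=(d-1)\dv(aV).
\end{gathered}
\end{equation}
The last line holds because $\nabla_xu$ has the tangential eigenvalue $a$, with multiplicity $d-1$, and has trace $g/v$. For radial scalars $f$ and radial fields $w$,
\[
v\nabla_xf=B\nabla f,\qquad v\dv_xw=\dv(Bw),\qquad v\,u\cdot\nabla_xw=V\cdot\nabla w .
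\]

Introduce the unknowns $\Theta,G,p$ by
\[
\Theta=\theta-\theta_\infty,\qquad G=F+\theta_\infty,\qquad q=-e^{-\varsigma t}(\nabla H)(X)+\varepsilon p .
\]
Put $K=(d-1)(1+k_1)$. Equations \eqref{sc} and \eqref{Feq} yield $\delta u_t=B\nabla G$ and
\begin{align}
&v_t=g=\Theta+vG-\theta_\infty(v-1),\label{L1}\\
&\Theta_t+\varepsilon\dv(Bp)=e^{-\varsigma t}v(\Delta H)(X)-k_1\mathsf N+k(G-\theta_\infty)g,\label{L2}\\
&vp_t-V\cdot\nabla p+\varepsilon B\nabla\Theta=-\varsigma vp,\label{L3}\\
&vG_t-\delta^{-1}\dv(B^2\nabla G)=\dv(Bq+KaV)-\gamma(G-\theta_\infty)g.\label{L4}
\end{align}
No negative power of $v$ appears in this system.

\subsection{The limiting flow}
Let $\bar r(|\xi|,t)$ solve
\begin{equation}\label{ode}
\bar r_{tt}+K\bar r_t^2/\bar r=H'(\bar r),\qquad \bar r|_{t=0}=|\xi|,\qquad \bar r_t|_{t=0}=0,
\end{equation}
where $H'$ is the radial derivative. Put $\bar\beta=\bar r/|\xi|$, $\bar X=\bar\beta\xi$, $\bar v=\det\nabla\bar X$ and $\bar g=\bar v_t$. Define $\bar B,\bar V,\bar a,\bar{\mathsf N}$ as in \eqref{geo}. Those identities remain valid when $\bar v\le0$, provided $\bar\beta>0$. Equation \eqref{ode} says that $\bar V_t=\bar B(\nabla H)(\bar X)-k_1(d-1)\bar a\bar V$. Taking the divergence gives
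\begin{equation}\label{lim}
\bar g_t=\bar v(\Delta H)(\bar X)-k_1\bar{\mathsf N}.
\end{equation}
Let $\zeta(\xi)=\langle\xi\rangle^{-1}$.

\begin{lem}\label{caustic}
There are $0<t_1<T_1$ and $c_0>0$ such that, on $\R^d\times[0,T_1]$:
\begin{enumerate}
\item[(i)] $\bar\beta$ is smooth and positive, and equals $1$ outside a fixed compact annulus;
\item[(ii)] $\bar v\ge1/2$ for $t\le t_1$, and $\min\bar v(\cdot,T_1)<0$;
\item[(iii)] $\bar v_t\le-c_0$ and $\bar V\cdot\nabla\zeta\ge c_0$ wherever $\bar v\le2c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $z=\bar r^{K+1}/(K+1)$ solves $z_{tt}=-f(z)$, where $f(z)=-\bar r^KH'(\bar r)$. Here $f\in C_c^\infty(0,\infty)$, $f\ge0$ and $f\not\equiv0$. Extend $f$ by zero, and solve this equation globally with data $(z_0,0)$. If $f(z_0)=0$, then $z\equiv z_0$. If $f(z_0)>0$, then $z_t<0$ for $t>0$ and $z\to-\infty$.

Thus $z_0\mapsto z$ does not stay increasing, and there is a first time $T_0>0$ at which $Y=\partial_{z_0}z$ has a zero. Up to time $T_0$ no moving particle can pass the resting particles near the origin. Hence (i) holds slightly beyond $T_0$, and there $\bar v=\bar\beta^{d-1-K}Y$.

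We have $Y_{tt}=-f'(z)Y$ with data $(1,0)$. Zeros of $Y$ in time are therefore simple, so $\bar v_t<0$ at every zero of $\bar v(\cdot,T_0)$. At such a zero $f(z_0)>0$. Indeed, $f(z_0)=0$ would give $f'(z_0)=0$, because $f\ge0$, and then $Y\equiv1$. It follows that $\bar r_t<0$, so $\bar V\cdot\nabla\zeta>0$ there. By compactness, (ii) and (iii) hold when $t_1$, $c_0$ and $T_1-T_0>0$ are small.
\end{proof}

\subsection{Energy estimates independent of the maximal density}
Write $\tilde v=v-\bar v$, $\tilde\Theta=\Theta-\bar g$ and $\tilde g=g-\bar g$. We consider any smooth radial solution with
\begin{equation}\label{init}
\|(v-1,u,\Theta,p,G)(0)\|_{H^4}^2<\delta .
\end{equation}
For some $T<\min\{T^*,T_1\}$ we make the a priori assumption
\begin{equation}\label{boot}
\mathcal M(T):=\sup_{t\le T}\big(\|(\tilde v,\tilde\Theta)\|_4^2+\|G\|_3^2\big)+\int_0^T\|(p,G)\|_4^2\dd t\le\iota^2 .
\end{equation}
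Here $\iota$ is a small fixed constant and $\varepsilon,\delta\le\iota$. \emph{All constants below are independent of $\varepsilon,\delta,T$ and $\inf v$.}

Since $\Av\bar v=\bar\beta^d\ge c$, we have $\beta,B\ge c$. Lemmas \ref{prod} and \ref{av} and equation \eqref{L1} give
\begin{equation}\label{coef}
\|(v-1,B-1)\|_4+\|(g,a)\|_3\le C,\qquad \|\tilde g\|_3\le C\iota,\qquad
\|\tilde g\|_4\le C(\|(\tilde\Theta,G)\|_4+\delta).
\end{equation}
Also $|(V-\bar V)\cdot\nabla\zeta|\le\|\tilde g\|_{L^\infty}$. For small $\iota$, Lemma \ref{caustic} therefore implies
\begin{gather}
v\ge1/4\quad\text{if $t\le t_1$, or if $\xi$ lies outside a fixed ball},\label{nondeg}\\
v_t\le-c_0/2\quad\text{and}\quad V\cdot\nabla\zeta\ge c_0/2\quad\text{wherever }v\le c_0.\label{trans}
\end{gather}

By \eqref{Leib}, $\hat Z^\alpha(vh_t)=v\partial_tZ^\alpha h+\mathcal C_\alpha h$, where
\[
\mathcal C_\alpha h=\sum_{0<\alpha'\le\alpha}\tbinom{\alpha}{\alpha'}Z^{\alpha'}v\;\partial_tZ^{\alpha-\alpha'}h .
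\]
For $1\le|\alpha|\le4$ we have
\begin{align}
\|\mathcal C_\alpha h\|_0&\le C\|h_t\|_{|\alpha|-1},\label{c1}\\
\|\mathcal C_\alpha h\|_0&\le C\|h\|_4\qquad\text{if }t\ge t_1\text{ or }Z^\alpha=Z_0^j.\label{c2}
\end{align}
The first bound is \eqref{pr1}. For $t\ge t_1$, the second follows from $\partial_t=t^{-1}Z_0$. For $Z^\alpha=Z_0^j$, it follows from $\|g\|_3\le C$ and the identity
\[
Z_0^iv\;\partial_tZ_0^{j-i}h=(Z_0+1)^{i-1}g\;Z_0^{j-i+1}h .
\]

\begin{lem}\label{parab}
Under \eqref{init} and \eqref{boot}, if $\delta$ is small, then
\[
\sup_{t\le T}\|G\|_3^2+\int_0^T\|G\|_4^2\dd t\le C\delta,\qquad \sup_{t\le T}\|(u,V)\|_4\le C .
\]
\end{lem}
\begin{proof}
Write the right side of \eqref{L4} as $\dv\mathcal H+f$, with $\mathcal H=Bq+KaV$. We first claim that
\begin{equation}\label{Hf}
\|\mathcal H\|_4\le C(1+\|(p,G)\|_4),\qquad \|f\|_4\le C(\|G\|_4+\delta).
\end{equation}
All terms except $aV$ are covered by \eqref{coef} and Lemma \ref{prod}. The term $aV$ is absent if $d=1$. If $d\ge2$, Lemma \ref{av} gives
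\[
\|\nabla V\|_3\le C,\qquad |Z_0^jV|\le|\Av Z_0^jg|+C\|Z_0^jg\|_0,
\]
where we treat $|\xi|\le1$ and $|\xi|\ge1$ separately. Leibniz's rule then yields $\|aV\|_4\le C\|g\|_4$. This proves \eqref{Hf}.

For $0\le n\le4$ put $\mathcal G_n=\int v|G|_n^2$ and $\mathcal D_n=\delta^{-1}\|\nabla G\|_n^2$, and let $\mathcal D_{-1}=0$. Apply $\hat Z^\alpha$ to \eqref{L4}, test with $Z^\alpha G$, and sum over $|\alpha|\le n$. By \eqref{pr1},
\[
\|\hat Z^\alpha(B^2\nabla G)-B^2\nabla Z^\alpha G\|_0^2\le C\delta\mathcal D_{n-1}.
\]
Since $v_t$ is bounded, we obtain
\[
\mathcal G_n'+c\mathcal D_n\le C\big(\mathcal D_{n-1}+\delta\|\mathcal H\|_4^2+\|(f,G)\|_4^2\big)
+2\sum_{|\alpha|\le n}\|\mathcal C_\alpha G\|_0\|Z^\alpha G\|_0 .
\]
In the cases covered by \eqref{c2}, a summand is at most $C\|G\|_4^2$. Otherwise $t\le t_1$ and $Z^\alpha$ contains a spatial derivative. Then $\|Z^\alpha G\|_0\le\|\nabla G\|_{n-1}$, and we may divide \eqref{L4} by $v$. By \eqref{c1}, the summand is at most
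\[
C\big(\delta^{-1}\|\nabla G\|_n+\|(\mathcal H,f)\|_4\big)\|\nabla G\|_{n-1}
\le C\sqrt{\mathcal D_n\mathcal D_{n-1}}+C\mathcal D_{n-1}+C\delta\|(\mathcal H,f)\|_4^2 .
\]
Use Young's inequality, and let $\mathcal G$ be a linear combination of $\mathcal G_0,\dots,\mathcal G_4$ with rapidly decreasing positive coefficients. Then
\[
\mathcal G'+c\mathcal D_4\le C\|G\|_4^2+C\delta(1+\|p\|_4^2).
\]
By \eqref{nondeg} and Poincar\'e's inequality on a fixed ball, $\|G\|_4^2\le C\mathcal G+C\delta\mathcal D_4$. For small $\delta$, Gr\"onwall's inequality gives
\[
\sup_{t\le T}\mathcal G+\int_0^T(\mathcal D_4+\|G\|_4^2)\dd t\le C\delta .
\]
This bounds $\|G\|_4^2$ by $C\delta$ for $t\le t_1$. For $t\ge t_1$ we integrate $\frac{\mathrm d}{\mathrm dt}\|G\|_3^2\le C\|G\|_4^2$.

Finally, $\delta u_t=B\nabla G$ implies $\int_0^T\|u_t\|_4^2\le C\delta^{-1}\int_0^T\mathcal D_4\le C$. Integrating $\partial_tZ^\alpha u=\hat Z^\alpha u_t$ bounds $\|u\|_4$, and hence $\|V\|_4$.
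\end{proof}

\begin{lem}\label{hyp}
Under the same assumptions,
\[
\sup_{t\le T}\big(\|(\tilde v,\tilde\Theta)\|_4^2+\|p\|_3^2\big)+\int_0^T\|p\|_4^2\dd t\le C(\varepsilon^2+\delta).
\]
\end{lem}
\begin{proof}
By \eqref{L1}--\eqref{L3} and \eqref{lim},
\begin{equation}\label{dif}
\tilde v_t=\tilde g,\qquad
\tilde\Theta_t+\varepsilon\dv(Bp)=f_1,\qquad
vp_t-V\cdot\nabla p+\varepsilon B\nabla\tilde\Theta=-\varsigma vp-\varepsilon B\nabla\bar g .
\end{equation}
Here $f_1$ is the difference of the right sides of \eqref{L2} and \eqref{lim}. By \eqref{geo}, \eqref{coef} and Lemma \ref{prod},
\[
\|(\tilde g,f_1)\|_4\le C(\|(\tilde v,\tilde\Theta,G)\|_4+\delta).
\]
Let $\Phi=e^{\lambda\zeta}\ge1$, with $\lambda$ to be chosen, and define
\[
\mathcal E=\|\tilde v\|_4^2+\|p\|_3^2+\int\Phi\big(|\tilde\Theta|_4^2+v|p|_4^2\big)\dd\xi .
\]
For $|\alpha|\le4$, apply $\hat Z^\alpha$ to \eqref{dif} and test with $Z^\alpha\tilde v$, $\Phi Z^\alpha\tilde\Theta$ and $\Phi Z^\alpha p$.

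\emph{The coupling terms.} We first check that $\|\nabla B\cdot p\|_4\le C\|p\|_4$. The only term not covered by Lemma \ref{prod} is a bounded multiple of $(\nabla Z^\alpha\Av v)\cdot p$ with $|\alpha|=4$. The radial field $p$ vanishes at the origin, so $|p|\le C|\xi|\|p\|_3$, and Lemma \ref{av} bounds this term. The principal coupling terms add up to
\[
\varepsilon\int\Phi B\dv(Z^\alpha\tilde\Theta\,Z^\alpha p).
\]
After an integration by parts, these terms and their commutators are at most $C_\lambda\|\tilde\Theta\|_4\|p\|_4$.

\emph{The transport terms.} Since $v_t=\dv V$,
\[
2\int\Phi\,(v\partial_t-V\cdot\nabla)Z^\alpha p\cdot Z^\alpha p
=\frac{\mathrm d}{\mathrm dt}\int\Phi v|Z^\alpha p|^2+\lambda\int\Phi\,(V\cdot\nabla\zeta)|Z^\alpha p|^2 .
\]
By \eqref{trans}, $V\cdot\nabla\zeta\ge c_0/2-Cv$ everywhere.

\emph{The remaining terms for $t\ge t_1$.} Expand
\[
\mathcal C_\alpha p,\qquad \hat Z^\alpha(V\cdot\nabla p)-V\cdot\nabla Z^\alpha p,\qquad \varsigma\hat Z^\alpha(vp),
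\]
using $\partial_t=t^{-1}Z_0$. Terms with at most one derivative on $v$ or $V$ are bounded \emph{pointwise} by $C|p|_4$. By \eqref{pr2} and Lemma \ref{parab}, the others are bounded in $L^2$ by $C\|p\|_3$. Also $\frac{\mathrm d}{\mathrm dt}\|p\|_3^2\le C\|p\|_3\|p\|_4$. Altogether,
\[
\mathcal E'+\Big(\frac{\lambda c_0}{2}-C_1\Big)\int\Phi|p|_4^2
\le C_\lambda\big(\mathcal E+(\mathcal E^{1/2}+\varepsilon)\|p\|_4+\|G\|_4^2+\delta^2\big),
\]
where $C_1$ does not depend on $\lambda$. Fix $\lambda=2(C_1+2)/c_0$. Young's inequality gives
\begin{equation}\label{Eineq}
\mathcal E'+\|p\|_4^2\le C\big(\mathcal E+\varepsilon^2+\delta^2+\|G\|_4^2\big).
\end{equation}

\emph{The range $t\le t_1$.} Here $v\ge1/4$, so $\|p\|_4^2\le C\mathcal E$. The last equation of \eqref{dif} gives $\|p_t\|_3\le C(\mathcal E^{1/2}+\varepsilon)$. With \eqref{c1}, we obtain \eqref{Eineq} again.

Since $\mathcal E(0)\le C\delta$, the result follows from Gr\"onwall's inequality and Lemma \ref{parab}.
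\end{proof}

\begin{prop}\label{unif}
If $\varepsilon$ and $\delta$ are sufficiently small, every smooth radial solution with \eqref{init} satisfies
\[
\mathcal M(T)\le C(\varepsilon^2+\delta)\qquad\text{for all }T<\min\{T^*,T_1\}.
\]
The bounds \eqref{coef}--\eqref{trans} and those of Lemmas \ref{parab} and \ref{hyp} hold on the same interval.
\end{prop}
\begin{proof}
The function $\mathcal M$ is continuous and $\mathcal M(0)\le C\delta$. The two lemmas improve \eqref{boot} to $\mathcal M(T)\le C(\varepsilon^2+\delta)\le\iota^2/2$.
\end{proof}

\section{Implosion with positive temperature}\label{S4}
\subsection{Reformulated problem}
Let $d=3$ and fix an admissible profile. We return to the original variables and place the singular time at $t=0$. For $t<0$, define $s$ and $y$ by
\[
-rt=e^{-rs},\qquad y=e^sx,
\]
so that $\mathrm ds/\mathrm dt=e^{rs}$. We only consider $s\ge s_0$, with $s_0$ large. By \eqref{P1},
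\[
u_E=e^{(r-1)s}U(y),\qquad \theta_E=\frac{e^{2(r-1)s}\Sigma(y)^2}{\gamma R},\qquad \rho_E=\theta_E^{1/k}
\]
solve the Euler equations. Choose a cutoff $0\le\chi(x)\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set
\[
(\bar\rho,\bar u,\bar\theta)=\chi(\rho_E,u_E,\theta_E)+(1-\chi)(\rho_*,0,\theta_*).
\]
With $\bar D=\partial_t+\bar u\cdot\nabla$, the residuals
\[
\mathsf r_1=\bar D\log\bar\rho+\dv\bar u,\qquad
\mathsf r_2=\bar D\bar u+R\bar\rho^{-1}\nabla(\bar\rho\bar\theta),\qquad
\mathsf r_3=\bar D\log\bar\theta+k\dv\bar u
\]
are supported in $1\le|x|\le2$. They are uniformly bounded, together with their spatial derivatives.

Let $\bar c=(R\bar\theta)^{1/2}$, $\bar a=(\kappa R\bar\rho\bar\theta^2/\tau)^{1/2}$ and $\bar b=(k\kappa/(\tau R\bar\rho))^{1/2}$. Define $W=(n,w,\phi,\psi)$ by
\[
\rho=\bar\rho(1+n),\qquad u=\bar u+\bar cw,\qquad \theta=\bar\theta\vartheta,\quad \vartheta=1+\sqrt k\,\phi,\qquad q=\bar a\psi .
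\]
With $D=\partial_t+u\cdot\nabla$, the NSC system reads
\begin{equation}\label{Wsys}
\begin{aligned}
Dn+(1+n)\bar c\dv w&=-(1+n)\big(\bar cw\cdot\nabla\log(\bar\rho\bar c)+\mathsf r_1\big),\\
Dw+\frac{\vartheta\bar c}{1+n}\nabla n+\sqrt k\,\bar c\nabla\phi
&=\frac{\mathbb Lu}{\rho\bar c}-w\cdot\nabla\bar u-wD\log\bar c-\sqrt k\,\bar c\phi\nabla\log(\bar\rho\bar\theta)-\frac{\mathsf r_2}{\bar c},\\
D\phi+\sqrt k\,\vartheta\bar c\dv w+\frac{\bar b\dv\psi}{1+n}
&=\frac{\sqrt k\,Q}{\rho\bar c^2}-\frac{\vartheta}{\sqrt k}\big(\bar cw\cdot\nabla\log(\bar\theta\bar c^k)+\mathsf r_3\big)-\frac{\bar b\psi\cdot\nabla\log\bar a}{1+n},\\
\partial_t\psi+\bar b\nabla\phi&=-(\tau^{-1}+\partial_t\log\bar a)\psi-\frac{\vartheta\bar b}{\sqrt k}\nabla\log\bar\theta .
\end{aligned}
\end{equation}

Let $h$ be smooth and nondecreasing, with $h(z)=z$ for $z\le1/2$ and $h(z)=1$ for $z\ge2$. The local length scale is $\Lambda=h(e^{-s}\jy)$. Write $f\in\mathcal S^a$ if $f(x,t,W)$ satisfies
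\[
|\nabla_x^j\partial_W^lf|\le C_{jl}\Lambda^{a-j}\qquad\text{for all $j,l$ and small $|W|$}.
\]
Put
\[
\sigma_0=\frac{(\gamma+1)r-2\gamma}{\gamma-1}>0,\qquad \sigma=\tfrac14\min\{\sigma_0,r-1\}.
\]
By \eqref{P2}, we have $\bar u,\bar c\in\mathcal S^{1-r}$ and $\bar b\in\mathcal S^0\subset\mathcal S^{1-r+4\sigma}$. The functions $\bar c$ and $1/\bar\rho$ are comparable to $\Lambda^{1-r}$ and $\Lambda^{2-r+\sigma_0}$. The gradients of $\log\bar\rho$ and $\log\bar\theta$ lie in $\mathcal S^{-1}$. By the Euler equations, their time derivatives lie in $\mathcal S^{-r}$. Thus \eqref{Wsys} has the form
\begin{equation}\label{Wabs}
\partial_tW+M^i\partial_iW=\mathsf BW+\mathsf F+(0,\rho^{-1}\mathbb Lw,0,0)+\mathsf Q,
\end{equation}
with the following properties.
\begin{itemize}
\item We have $M^i\in\mathcal S^{1-r}$ and $\mathsf B\in\mathcal S^{-r}$. The forcing $\mathsf F(x,t)\in\mathcal S^{4\sigma-r}$ is supported in $|x|\le2$.
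\item The term $\mathsf Q$ is the sum of a linear and a quadratic form in $\Lambda\nabla w$, with coefficients in $\mathcal S^{\sigma_0-r}$.
\item The matrices $A^0M^i$ are symmetric, where
\[
A^0(W)=\operatorname{diag}\Big(\frac{\vartheta}{(1+n)^2},\ I_3,\ \frac1\vartheta,\ \frac{I_3}{\vartheta(1+n)}\Big),\qquad A^0(0)=I .
\]
\item We have $M^i|_{W=0}-\bar M^i\in\mathcal S^{1-r+4\sigma}$, where $\bar M^i=\bar u^i\mathsf P+\sqrt\gamma\,\bar c\,\mathsf K^i$.
\end{itemize}
Here $\mathsf P$ is the projection onto $(n,w,\phi)$, and
\[
\mathsf K^iW\cdot W'=\pi w'^i+\pi'w^i,\qquad \pi=(n+\sqrt k\,\phi)/\sqrt\gamma .
\]
Note that $\pi^2\le n^2+\phi^2$. For $|x|\le1$ we have $\bar M^i=e^{(r-1)s}\mathsf M^i(y)$, where $\mathsf M^i=U^i\mathsf P+\Sigma\mathsf K^i$.

Condition \eqref{P3} enters through the following inequality. For any smooth $Y(y)=(n,w,\phi,\psi)$,
\begin{equation}\label{rep}
-\partial_l\mathsf M^i\,\partial_iY\cdot\partial_lY\le\Gamma|\nabla Y|^2+\partial_l\Sigma\,\mathcal J_l,\qquad
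\mathcal J_l=\partial_i(\pi\partial_lw^i)-\partial_l(\pi\partial_iw^i).
\end{equation}
Indeed, $\mathsf K^i\partial_iY\cdot\partial_lY=2\partial_i\pi\,\partial_lw^i-\mathcal J_l$, and $2|\nabla\pi||\nabla w|\le|\mathsf P\nabla Y|^2$.

Let $\W(y,s)=W(x,t)$. Let $\mathbb B=\{|y|<L_2\}$, where $L_2\ge1+\sup(|U|+\Sigma)$, and let $N\ge6$ be an integer. On $\mathbb B$, self-similarity turns \eqref{Wsys} into
\begin{equation}\label{core}
\partial_s\W=\mathcal L\W+\mathcal R,\qquad \mathcal L=-(y^i+\mathsf M^i)\partial_i+\mathsf B_0(y).
\end{equation}
The matrix $\mathsf B_0$ comes from the linear terms on the right of \eqref{Wsys} that contain none of $\mathbb L,Q,\bar b,\tau^{-1}$. It is independent of $s$, and it is bounded on $\R^3$ with all its derivatives. Every other term is quadratic or carries a factor $O(e^{-4\sigma s})$. Hence, when $\|\W\|_{H^N(\mathbb B)}$ is small,
\begin{equation}\label{Rem}
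\|\mathcal R\|_{H^{N-2}(\mathbb B)}\le C\big(\|\W\|_{H^N(\mathbb B)}^2+e^{-4\sigma s}\big).
\end{equation}
Below, $C_*$ denotes constants that do not depend on $N$ or $L_2$.

\subsection{Decay for the linearized problem}
\begin{lem}\label{lin}
Let $N$ be sufficiently large, independently of $L_2$. Then $\mathcal L$ generates a strongly continuous semigroup on $\mathcal X=H^{N-2}(\mathbb B)$. There are $\sigma'\in(\sigma,2\sigma)$, $c_2>0$, a finite-rank projection $\Pi$ commuting with the semigroup, and an inner product on $\mathcal X_u=\Pi\mathcal X$ such that
\[
\|e^{s\mathcal L}(1-\Pi)\|\le Ce^{-\sigma's},\qquad
\langle(\mathcal L+\sigma')z,z\rangle\ge c_2|z|^2\quad(z\in\mathcal X_u).
\]
\end{lem}
\begin{proof}
On $\partial\mathbb B$, the symmetric matrix $(y^i+\mathsf M^i)y^i/|y|$ is at least the identity. So no boundary condition is needed, and solutions satisfy $\|\W(s)\|_{L^2}\le e^{Cs}\|\W(0)\|_{L^2}$. To construct them, extend the data to $\R^3$, cut off the coefficients far away, solve, and restrict to $\mathbb B$. This defines the semigroup.

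Let $J=N-2$. Differentiate the equation $J$ times, apply \eqref{rep} to $Y=\nabla^{J-1}\W$, and integrate the terms $\mathcal J_l$ by parts. By \eqref{P3},
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\|\nabla^J\W\|_{L^2}^2+\|\nabla^J\W\|_{L^2(\partial\mathbb B)}^2
&\le-(2c_1J-C_*)\|\nabla^J\W\|_{L^2}^2+C\|\W\|_{H^J}\|\W\|_{H^{J-1}}\\
&\quad+C\|\nabla^J\W\|_{L^2(\partial\mathbb B)}\|\nabla^{J-1}\W\|_{L^2(\partial\mathbb B)} .
\end{align*}
The trace inequality gives $\|\nabla^{J-1}\W\|_{L^2(\partial\mathbb B)}^2\le C\|\W\|_{H^J}\|\W\|_{H^{J-1}}$. Use the norm $\|f\|_{\mathcal X}^2=\|\nabla^Jf\|_{L^2}^2+\|f\|_{L^2}^2$. For large $J$, interpolation yields
\[
\frac{\mathrm d}{\mathrm ds}\|\W\|_{\mathcal X}^2\le-2\|\W\|_{\mathcal X}^2+C\|\W\|_{L^2}^2 .
\]
Therefore $\|e^{s\mathcal L}f\|_{\mathcal X}\le e^{-s}\|f\|_{\mathcal X}+C_s\|f\|_{L^2}$.

The embedding $\mathcal X\subset L^2(\mathbb B)$ is compact. By Hennion's theorem \cite{He}, the essential spectral radius of $e^{s\mathcal L}$ is thus at most $e^{-s}$. By \cite[Theorem V.3.1]{EN}, the spectrum of $\mathcal L$ in $\{\operatorname{Re}z\ge-1/2\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup is $O(e^{-s/2})$ on the complementary invariant subspace.

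Recall that $2\sigma<1/2$. Choose $\sigma'\in(\sigma,2\sigma)$ so that no eigenvalue has real part $-\sigma'$. Let $\Pi$ be the real spectral projection for $\{\operatorname{Re}z>-\sigma'\}$. Lyapunov's theorem for matrices provides the inner product.
\end{proof}

\subsection{Nonlinear weighted estimates}
For $L_1\ge1$ put $\varphi=L_1+\jy$ and $m=1-y\cdot\nabla\varphi/\varphi$. Then
\[
m\ge L_1/\varphi\ge\tfrac12\jy^{-1}.
\]
The functions $\jy\Gamma$ and $|U|+\Sigma$ are bounded, so $(\varphi\Gamma+|U|+\Sigma)/L_1\le1-c_1+C/L_1$. We fix $L_1$ so large that
\begin{equation}\label{wt}
\Gamma+\frac{|U|+\Sigma}{\varphi}\le\Big(1-\frac{c_1}2\Big)m .
\end{equation}
The function $\tilde\Lambda=h(e^{-s}\varphi)$ is comparable to $\Lambda$. Define
\[
\omega_j=\tilde\Lambda^{2j+2}\Lambda^{-5-2\sigma},\qquad
E=\sum_{j=0}^N\int_{\R^3}\omega_jA^0\nabla^jW\cdot\nabla^jW\dd x .
\]
While $|W|$ is small, Sobolev's inequality on balls of radius $c\Lambda$ gives
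\begin{equation}\label{sob}
\Lambda^j|\nabla^jW|\le CE^{1/2}\Lambda^\sigma\quad(j\le N-2),\qquad
\|\W\|_{H^N(\mathbb B)}\le CE^{1/2}e^{-\sigma s}.
\end{equation}
In particular, smallness of $|W|$ persists as long as $E$ stays small.

\begin{lem}\label{nonlin}
For every sufficiently large $N$ there are $L_2$ and $\iota>0$ such that, if $s_0$ is large, then as long as $E\le\iota^2$,
\[
\frac{\mathrm dE}{\mathrm ds}\le Ce^{2\sigma s}\|\W\|_{L^2(\mathbb B)}^2+Ce^{-2\sigma s}.
\]
\end{lem}
\begin{proof}
Let $\ee_j=\omega_j|\nabla^jW|^2$, $\ee=\sum_j\ee_j$ and $\Omega=\{|x|\le1/4\}$. On $\Omega$,
\[
\Lambda^{-r}=e^{rs}\jy^{-r},\qquad \partial_t\log\tilde\Lambda=-e^{rs}m,\qquad \partial_t\log\Lambda=-e^{rs}\jy^{-2}.
\]
Outside $\Omega$ all coefficients are bounded. There $\partial_t\omega_j\le C\omega_j$, because $\partial_t\tilde\Lambda\le0$ and $r<2$. Call a term \emph{negligible} if it is bounded above by
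\[
CE+C(\iota+e^{-4\sigma s})e^{rs}\int_\Omega m\,\ee\dd x .
\]
Since $4\sigma\le r-1$, the integral $\int(\iota+\Lambda^{4\sigma})\Lambda^{-r}\ee$ is negligible.

Let $\mathsf G$ denote the right side of \eqref{Wabs}. The $t$-derivative of the $j$th term of $E$ equals
\begin{equation}\label{id}
\int\big[\partial_t(\omega_jA^0)+\partial_i(\omega_jA^0M^i)\big]\nabla^jW\cdot\nabla^jW
+2\int\omega_jA^0\big(\nabla^j\mathsf G-[\nabla^j,M^i]\partial_iW\big)\cdot\nabla^jW .
\end{equation}
Expand $\nabla^j\mathsf G$ and the commutator. Each product contains derivatives of $W$ of total order at most $N+2$. Hence all its factors but one are controlled by \eqref{sob}.

\emph{Viscous terms.} The matrix $A^0$ is the identity on $w$. After one integration by parts, $\rho^{-1}\mathbb Lw$ and $\mathsf Q$ together contribute at most
\[
\int\bar\rho^{-1}\Big(-c\,\omega_j|\nabla^{j+1}w|^2+C\Lambda^{-1}\omega_j^{1/2}|\nabla^{j+1}w|\,\ee^{1/2}+C\Lambda^{-2}\ee\Big)
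\le C\int\Lambda^{\sigma_0-r}\ee .
\]
This is negligible.

\emph{Forcing.} Up to a negligible term, $\mathsf F$ contributes at most
\[
C\int_{|x|\le2}\Lambda^{2\sigma-r-3}\dd x\le Ce^{(r-2\sigma)s}.
\]

\emph{Main terms.} Equation \eqref{Wabs} gives $|\partial_tW|\le C(\iota+\Lambda^{4\sigma})\Lambda^{-r}$. In the rest of \eqref{id} we may therefore replace $A^0,M^i,\mathsf B$ by $I,\bar M^i,\mathsf B|_{W=0}$, at a negligible cost. The part outside $\Omega$ is at most $CE$. For $j<N$, the integrand on $\Omega$ is at most
\[
e^{rs}\Big(-2m\,\ee_j+C\jy^{-r}\sum_{i\le j}\ee_i\Big).
\]

For $j=N$, the leading commutator term is $-2N\omega_N\partial_l\bar M^i\partial_iY\cdot\partial_lY$ with $Y=\nabla^{N-1}W$. Apply \eqref{rep}, and integrate the term containing $\partial_l\bar c\,\mathcal J_l$ by parts over $\R^3$. This costs $C\int\Lambda^{-r}(\ee_N\ee_{N-1})^{1/2}$. The integrand on $\Omega$ is then at most $e^{rs}$ times
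\[
\Big[(2N+2)\Big(\frac{|U|+\Sigma}{\varphi}-m\Big)+2N\Gamma+C_*\jy^{-r}\Big]\ee_N
+C\jy^{-r}\sum_{i<N}(\ee_N\ee_i)^{1/2}.
\]
By \eqref{wt}, the bracket is at most $-(c_1N-2C_*)m$. Take $N$ large, use Young's inequality and sum over $j$. After absorbing the negligible terms, we find
\[
\frac{\mathrm dE}{\mathrm ds}\le\int_\Omega\Big(-m\,\ee+C_2\jy^{-r}\sum_{j<N}\ee_j\Big)\dd x+Ce^{-2\sigma s}.
\]

Since $r>1$, we can fix $L_2$ so that $C_2\jy^{-r}\le m$ for $|y|\ge L_2$. The integral of $\ee_j$ over $\{|y|<L_2\}$ is comparable to $e^{2\sigma s}\|\nabla_y^j\W\|_{L^2(\mathbb B)}^2$. Interpolating on $\mathbb B$ between the orders $0$ and $N$ completes the proof.
\end{proof}

\section{The proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}
\begin{proof}[Proof of Theorem \ref{T1}]
We use the variables of Section \ref{S3}. The data \eqref{data} correspond to $v=1$, $u=p=0$ and $\Theta=-G=k_2\delta H$. They satisfy \eqref{init} when $\delta$ is small. This strict inequality also holds for all smooth radial data that are close in $H^5$. By \eqref{par}, Proposition \ref{unif} applies once $C_0$ is large. Thus
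\[
\|v-\bar v\|_{L^\infty}\le C(\varepsilon+\sqrt\delta)\qquad\text{for }t<\min\{T^*,T_1\}.
\]
We have $v>0$, whereas $\min\bar v(\cdot,T_1)<0$. For large $C_0$ this forces $T^*<T_1$, which is the stated lifespan bound in the original units. The proposition also bounds $v,u,\theta,q$ and $v_t$ uniformly.

The function $v_{\min}(t)=\inf_\xi v(\xi,t)$ is therefore Lipschitz, and it has a limit at $T^*$. Suppose this limit is positive. By Lemma \ref{av}, the matrix $\nabla X-I=(\beta-1)I+\xi\otimes\nabla\beta$ is bounded in $H^4$. Since $\det\nabla X$ is bounded below, composition with $X^{-1}$ is uniformly bounded on $H^3$. The Eulerian $H^3$ norm then stays bounded, contrary to Lemma \ref{loc}. Hence the limit is zero, and $v_{\min}(t)\le C(T^*-t)$.

Conversely, suppose $v(\xi,t)\le c_0$. By \eqref{trans}, $v(\xi,\cdot)$ decreases at rate at least $c_0/2$ until time $T^*$. Since it stays positive, $v(\xi,t)\ge c_0(T^*-t)/2$. Thus $v_{\min}(t)\ge c(T^*-t)$, and \eqref{rate} follows.

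Finally, $\theta=v_t-vF$ with $F$ bounded. By \eqref{trans}, the temperature is negative wherever $v$ is sufficiently small, as stated in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $d=1$, all smooth data with positive density and temperature give global NSF solutions \cite{Kaz}.

For $d=3$, we use \cite[Theorem 1.1]{HL}. Given upper bounds for $\rho_0$, $\theta_0$ and $\|\nabla u_0\|_{L^2}$, smooth data with positive density and temperature give a global classical solution if their energy relative to the far field is sufficiently small. For \eqref{data} these upper bounds do not depend on $\ell$, and the relative energy is at most $C(A)\ell^3$.

The statement on the NSC system is Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $N,L_2,\iota$ so that Lemmas \ref{lin} and \ref{nonlin} apply. Restrictions of $C_c^\infty(\R^3)$ functions are dense in $\mathcal X$, and $\mathcal X_u$ has finite dimension. So there is a linear map $\mathcal I:\mathcal X_u\to C_c^\infty(\R^3)$ with $\Pi(\mathcal Iz|_{\mathbb B})=z$.

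For $z_0$ in the closed unit ball of $\mathcal X_u$, solve the NSC system with
\[
\W(\cdot,s_0)=e^{-\sigma's_0}\mathcal Iz_0 .
\]
For large $s_0$, these data are smooth and equal the far field for $|x|\ge2$. Moreover $E(s_0)\le Ce^{-2(\sigma'-\sigma)s_0}$.

Put $z(s)=e^{\sigma's}\Pi\W(s)$. Let $s^*(z_0)$ be the supremum of the times up to which the solution exists with $E\le\iota^2$ and $|z|\le1$. Before $s^*$, \eqref{Rem} and \eqref{sob} give $\|\mathcal R\|_{\mathcal X}\le Ce^{-2\sigma s}$. Since $\sigma'<2\sigma$, Duhamel's formula for $(1-\Pi)\W$ and the bound $|z|\le1$ imply
\[
\|\W(s)\|_{\mathcal X}\le Ce^{-\sigma's},
\]
with $C$ independent of $s_0$. Since $\sigma'>\sigma$, Lemma \ref{nonlin} now gives
\[
E(s)\le Ce^{-2(\sigma'-\sigma)s_0}\le\iota^2/2
\]
for large $s_0$.

On bounded intervals of $s$, the weights are comparable to $1$. So if $s^*<\infty$, Lemma \ref{loc} continues the solution beyond $s^*$, and necessarily $|z(s^*)|=1$. Whenever $|z|=1$, Lemma \ref{lin} gives
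\[
\frac12\frac{\mathrm d}{\mathrm ds}|z|^2\ge c_2-Ce^{-(2\sigma-\sigma')s}>0 .
\]
Every exit is therefore transversal. If $s^*(z_0)$ were finite for all $z_0$, then $z_0\mapsto z(s^*(z_0))$ would be a continuous retraction of the closed unit ball onto its boundary. This contradicts Brouwer's theorem. Hence $s^*(z_0)=\infty$ for some $z_0$. If $\mathcal X_u=\{0\}$, the same conclusion is immediate.

The corresponding solution exists for all $t<0$ after its initial time. By \eqref{sob}, it satisfies $|W|\le C\iota\Lambda^\sigma$. For small $\iota$ we get $\rho\ge\bar\rho/2$ and $\theta\ge\bar\theta/2$, and these have positive lower bounds by \eqref{P2}. On bounded sets of $y$ we have $\Lambda\to0$, so $W\to0$ there. Translating time so that the initial time is $0$ gives \eqref{asy} with $T^*=e^{-rs_0}/r$.
\end{proof}

\end{document}
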